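\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LC}{\mathsf{C}}
\newcommand{\tp}{\operatorname{tp}}

\title{Three Requantifiable Variables Suffice on Every Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of variables needed to identify a graph in first-order logic with counting can grow linearly with its genus. Ra{\ss}mann, Schindling, and Schweitzer suggested that, for sufficiently connected graphs, only a few of these variables have to be requantified.

We prove this without any connectivity assumption. Every graph of Euler genus $g$ is identified by a sentence with three requantifiable and $4g$ non-requantifiable variables. Moreover, every such graph has at most $8g$ vertices after whose individualization the classical two-dimensional Weisfeiler-Leman algorithm identifies it. The linear dependence on $g$ is necessary, and color refinement cannot take the place of the two-dimensional algorithm.

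The proof is a reduction to planar graphs that costs no additional requantifiable variable. The number three then comes from the recent theorem that planar graphs have Weisfeiler-Leman dimension two. The earlier bound for planar graphs gives the same results with four variables.
\end{abstract}

\section{Introduction}

A basic question in descriptive complexity is how many variables are needed to describe a graph up to isomorphism. For first-order logic with counting the question is also algorithmic, because the $k$-variable fragment $\LC^k$ distinguishes the same graphs as the $(k-1)$-dimensional Weisfeiler-Leman algorithm. No fixed $k$ identifies all graphs~\cite{CFI}, but a fixed $k$ suffices on each surface~\cite{Grohe00}. Grohe and Kiefer~\cite{GK} proved that $4g+4$ variables identify every graph of Euler genus $g$, and this is optimal up to a constant factor.

Such bounds count all variables alike. Ra{\ss}mann, Schindling, and Schweitzer~\cite{RSS} separated two roles that a variable can play. Their logic $\LC^{(k_1,k_2)}$ has $k_1$ variables that may be requantified and $k_2$ variables that may not. Only the first kind is expensive in terms of memory: for fixed parameters, equivalence in this logic can be decided in polynomial time and space $O(n^{k_1}\log n)$. They showed that $\LC^{(2,2)}$ identifies all $3$-connected planar graphs, and they expected that sufficiently connected graphs of bounded genus also need only very few requantifiable variables.

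\subparagraph*{Results and techniques}
We confirm this expectation for all graphs on all surfaces. Our main result (Theorem~\ref{thm:main}) says the following about every graph $G$ of Euler genus $g$.
\begin{enumerate}
\item The logic $\LC^{(3,4g)}$ identifies $G$.
\item There is a set $X$ of at most $8g$ vertices such that $\LC^3$, and hence the two-dimensional Weisfeiler-Leman algorithm, identifies $G$ once $X$ is individualized.
\end{enumerate}
Thus the genus determines how many vertices have to be fixed, while the dimension of the refinement that follows is the same as in the plane. The first statement contains the bound of Grohe and Kiefer. It also lowers the space needed by the generic equivalence test of~\cite{RSS} on a fixed surface from $O(n^{4g+4}\log n)$ to $O(n^3\log n)$. The second statement has a consequence that does not mention surfaces: every graph either contains many disjoint non-planar subgraphs or is identified by $\LC^3$ after few individualizations (Corollary~\ref{cor:kuratowski}).

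Both statements need $\Omega(g)$ fixed vertices, and the second is false for $\LC^2$ (Proposition~\ref{prop:lower}). The first is false with one requantifiable variable. We do not decide whether two would be enough.

What we prove is a transfer theorem: if $k\geq3$ and $\LC^k$ identifies all planar graphs, then both statements hold with $k$ in place of three. The hypothesis is a theorem of Kiefer, Ponomarenko, and Schweitzer for $k=4$~\cite{KPS}. For $k=3$ it is the main theorem of a recent preprint by Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela~\cite{GMRV}.

The proof starts from an idea used by Grohe and Kiefer~\cite{GK}, building on~\cite{Grohe00}: fix a few vertices on a non-contractible cycle, follow shortest paths between them, and cut the surface there. If all vertices of the cycle were now uniquely determined, we could delete them and continue on a simpler surface. Usually they are not. For example, if every edge of a large toroidal grid is replaced by two parallel paths of length two, then no bounded number of individualizations determines a non-contractible cycle.

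Our approach is to change the graph until the cycle is determined. Instead of all shortest paths, we consider only those that run through the same color classes as the cycle. The regularity of the coloring forces these paths to contain bundles of parallel branches. We remove the planar material between the branches, draw a new edge through the space that becomes free, and so shorten the cycle (Lemma~\ref{lem:shortcut}). This step may be repeated any number of times without fixing another vertex. The removed material must be recoverable together with its position between two branches, and we cannot afford a variable to tell the branches apart. We resolve this by applying the planar theorem to two copies of the material glued along the branches (Lemma~\ref{lem:flap}).

\subparagraph*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we use. Section~\ref{sec:red} introduces the reductions by which we change the graph. Section~\ref{sec:cycle} contains the main argument, which shortens a non-contractible cycle. Section~\ref{sec:main} derives the identification results and discusses their optimality.

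\subparagraph*{Further related work}
The following lines of research are close to our topic.

\emph{(Counting logics on graph classes)} Grohe~\cite{Grohe17} showed that a bounded number of variables suffices on every class with an excluded minor. The results on planar graphs and on surfaces in~\cite{KPS,GMRV,GK} first pass to $3$-connected components, which the two-dimensional algorithm can detect~\cite{KN}. Our reduction from surfaces to the plane needs neither this step nor an assumption on the face-width.

\emph{(Restricted requantification)} Schindling~\cite{Schindling} characterized equivalence in logics with restricted requantification by homomorphism counts.

\emph{(Isomorphism algorithms)} Specialized algorithms decide isomorphism of graphs of bounded genus in logarithmic space~\cite{EK} and in fixed-parameter time~\cite{Neuen}. We claim no improvement on these bounds. Our results concern the power of individualization and refinement, which uses no knowledge of the surface.

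\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
All graphs are finite, simple, and vertex-colored, and isomorphisms preserve colors. To \emph{individualize} a vertex set $X$ means to give each of its vertices a mark of its own in addition to its color. We write $G_X$ for the result.

\paragraph*{Counting logics.}
The logic $\LC^k$ is first-order logic with the quantifiers $\exists^{\geq n}$ and the variables $x_1,\dots,x_k$. The logic $\LC^{(k,m)}$ has $m$ further variables $y_1,\dots,y_m$. None of these may occur both free and bound, or be quantified in the scope of a quantifier for the same variable. In particular $\LC^{(k,0)}=\LC^k$. A logic \emph{identifies} $G$ if it distinguishes $G$ from every non-isomorphic graph. For our logics this holds exactly if a single sentence defines $G$ up to isomorphism.

In a round of the \emph{bijective pebble game}, Spoiler picks up a pair of pebbles, Duplicator chooses a bijection $f$ between the two vertex sets, and Spoiler places the pair on some $w$ and $f(w)$. Duplicator loses if the pebbles ever fail to define a partial isomorphism. Two graphs are $\LC^k$-equivalent if and only if Duplicator wins with $k$ pairs~\cite{Hella}. For $\LC^{(k,m)}$ there are $m$ further pairs, each of which can be placed only once~\cite[Section~3]{RSS}.

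\begin{theorem}\label{thm:planar}
Every planar graph is identified by $\LC^4$~\textup{\cite{KPS}}, and even by $\LC^3$~\textup{\cite{GMRV}}.
\end{theorem}

This includes colored graphs. Indeed, attaching $c+1$ new leaves to every vertex of color $c\in\{1,2,\dots\}$ preserves planarity and $\LC^k$-equivalence, and the colored graph can be read off from the result.

From now on we fix $k\geq3$ such that $\LC^k$ identifies all planar graphs. We write $G\equiv H$ for $\LC^k$-equivalence.

\paragraph*{Types.}
The \emph{type} $\tp(\bar u)$ of a tuple of at most $k$ vertices is the set of $\LC^k$-formulas that it satisfies in its graph. A \emph{class} of $G$ consists of all vertices of one type. A vertex is \emph{fixed} if it is alone in its class. A relation that is defined in $G$ and in all $H\equiv G$ is \emph{invariant} if membership of a tuple depends only on its type. We use the following standard facts.
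\begin{itemize}
\item[(T1)] If $\bar u$ in $G$ and $\bar v$ in $H$ have the same type and length less than $k$, then there is a bijection $f\colon V(G)\to V(H)$ with $\tp(\bar u,w)=\tp(\bar v,f(w))$ for all $w$.
\item[(T2)] Invariant unary and binary relations are definable in $\LC^k$ on the graphs equivalent to $G$. Since $k\geq 3$, they are closed under Boolean operations, converse, composition, and transitive closure. If $R$ and $R'$ are invariant, the number of $w$ with $R(u,w)$ and $R'(v,w)$ depends only on $\tp(u,v)$.
\end{itemize}
For instance, the vertices of one class have the same distance to each fixed vertex and the same number of neighbors in each class. If $S$ is a union of classes, then lying in the same component of $G-S$ is an invariant relation.

\paragraph*{Surfaces.}
Surfaces are compact, connected, and without boundary. The \emph{Euler genus} of a surface is two minus its Euler characteristic, and it is even if the surface is orientable. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. We need three standard facts, for which we refer to~\cite[Chapter~4]{MT}.
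\begin{itemize}
\item[(S1)] If a connected graph is embedded in a surface other than the sphere and all its cycles are contractible, then it lies in the interior of a closed disc.
\item[(S2)] If a connected graph is embedded in a surface $\Sigma$ and avoids a non-contractible simple closed curve, then it embeds in a surface of smaller Euler genus. That surface can be chosen orientable if $\Sigma$ is orientable.
\item[(S3)] The Euler genus of a graph is the sum of the Euler genera of its components.
\end{itemize}

\section{Definable Reductions}\label{sec:red}

We will delete vertices, and add and delete edges, in a way that the logic can follow and that loses no information.

\begin{definition}
Let $G$ and $G'$ be graphs with $V(G')\subseteq V(G)$. We say that $G$ \emph{reduces} to $G'$ if there are $\LC^k$-formulas that define in $G$ the vertex set, the edge relation, and the colors of $G'$, and that have the following property. Whenever $H\equiv G$ and $H'$ is the graph that the same formulas define in $H$, every isomorphism $G'\to H'$ extends to an isomorphism $G\to H$.
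\end{definition}

\begin{lemma}\label{lem:red}
Suppose that $G$ reduces to $G'$.
\begin{enumerate}
\item If $\LC^{(k,m)}$ identifies $G'$, then it identifies $G$.
\item If $G'$ reduces to $G''$, then $G$ reduces to $G''$.
\item For every $X\subseteq V(G')$, the graph $G_X$ reduces to $G'_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A formula about $G'$ can be translated into a formula about $G$ by relativizing its quantifiers and replacing its atoms by the defining formulas. If an argument of an atom is a variable $y$, we first copy its value into an $x$-variable by writing $\exists x\,(x=y\wedge\dots)$. The translation introduces no quantifier over a $y$-variable. Hence, if $H$ is $\LC^{(k,m)}$-equivalent to $G$, then $H'$ is $\LC^{(k,m)}$-equivalent to $G'$. This proves the first assertion. The second follows from the same translation with $m=0$, by extending isomorphisms twice.

A graph equivalent to $G_X$ has the form $H_Y$ with $H\equiv G$ and $Y\subseteq V(H')$. An isomorphism $G'_X\to H'_Y$ extends to an isomorphism $G\to H$, and the extension respects the marks. This proves the third assertion.
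\end{proof}

\begin{lemma}\label{lem:basic}
Let $G$ be a graph and $X\subseteq V(G)$.
\begin{enumerate}
\item If $\LC^{(k,m)}$ identifies $G_X$, then $\LC^{(k,m+|X|)}$ identifies $G$.
\item If $\LC^{(k,m)}$ identifies every component of $G$, then it identifies $G$.
\item If all vertices of $X$ are fixed, then $G$ reduces to $G-X$, with each vertex colored by its type in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion, take a sentence defining $G_X$, replace each mark by equality with a new $y$-variable, and quantify the new variables existentially.

For the second, suppose that Duplicator wins the game for $\LC^{(k,m)}$ on $G$ and $H$. Let $f$ be her bijection when Spoiler begins by picking up $x_1$, and let $v\in V(G)$. She can play the game on the components of $v$ and $f(v)$ by continuing her strategy from the position $(v,f(v))$. Indeed, the reusable pebbles are interchangeable, so we may assume that Spoiler never picks up the only pair on the board. Reachability can be expressed without quantifying $y$-variables, so all her bijections map the one component onto the other. The two components are therefore isomorphic. As $f$ is a bijection, every connected graph occurs equally often as a component of $G$ and of $H$.

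For the third, extend an isomorphism by sending each vertex of $X$ to the unique vertex of the same type. This works because the type of a vertex determines which fixed vertices are adjacent to it.
\end{proof}

\section{Shortening a Non-Contractible Cycle}\label{sec:cycle}

Throughout this section, $G$ is embedded in a surface $\Sigma$ other than the sphere. Our aim is to reach a graph with a non-contractible cycle all of whose vertices are fixed. The following property holds after at most four individualizations and is maintained along the way.

\begin{definition}
An \emph{arc} of a cycle $C$ is a subpath $v_0,\dots,v_\ell$ with $\ell\geq1$ whose ends are fixed and whose inner vertices are not. The classes $K_0,\dots,K_\ell$ of these vertices are the \emph{layers} of the arc. Its \emph{layer graph} has the vertex set $K_0\cup\dots\cup K_\ell$ and contains all edges of $G$ that join two different layers. A non-contractible cycle $C$ is \emph{pinned} if
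\begin{itemize}
\item[(P1)] its vertices lie in pairwise distinct classes, and at least three of them are fixed, and
\item[(P2)] in the layer graph of each arc, all edges join consecutive layers and all cycles are contractible.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:pin}
If $G$ contains a non-contractible cycle, then there is a set $X$ of at most four vertices such that $G_X$ contains a pinned cycle.
\end{lemma}
\begin{proof}
Let $C$ be a shortest non-contractible cycle, and let $s$ be its length. If $s\leq4$, take $X=V(C)$. Otherwise let $X$ consist of three vertices that divide $C$ into paths of length at most $\lceil s/3\rceil<s/2$.

Every closed walk of length less than $s$ is contractible. It follows that distances between vertices of $C$ are the same in $C$ and in $G$. Indeed, a shortcut would form a contractible closed walk with each of the two parts of $C$ between its ends, and then $C$ would be contractible.

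Consider one of the three paths, with ends $u,u'$ and length $\ell<s/2$. A vertex $w$ of $C$ lies on this path if and only if $d(u,w)+d(w,u')=\ell$, and then $d(u,w)$ gives its position. Types in $G_X$ determine the distances to $X$, so (P1) holds.

Let $K_0,\dots,K_\ell$ be the classes along this path. All vertices of $K_t$ have distance $t$ from $u$, so edges between different classes join consecutive ones. Each vertex of $K_t$ with $t>0$ has a neighbor in $K_{t-1}$. Choosing one such neighbor for each vertex gives a spanning tree of the graph formed by these edges. Its fundamental cycles have length at most $2\ell<s$, so all cycles of that graph are contractible. Every arc lies in one of the three paths, and (P2) follows.
\end{proof}

The rest of the section proves the following lemma.

\begin{lemma}\label{lem:shortcut}
Suppose that $G$ contains a pinned cycle $C$ with a vertex that is not fixed. Then $G$ reduces to a graph that is embedded in $\Sigma$ and contains a pinned cycle shorter than $C$.
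\end{lemma}

Choose an arc $u=v_0,\dots,v_\ell=u'$ of $C$ with $\ell\geq2$. Let $K_0,\dots,K_\ell$ be its layers, let $L$ be its layer graph, and put $S=V(L)$. Every vertex of $S$ has a path down the layers to $u$ and a path up the layers to $u'$. By (S1), the graph $L$ lies in the interior of a closed disc $D$. The other path from $u$ to $u'$ in $C$ has no inner vertex in $S$. It must leave $D$, since $C$ is non-contractible. Its initial and final segments therefore connect $u$ and $u'$ to the boundary of $D$, which shows that $L+uu'$ is planar.

\subsection*{Bundles}

Let $d_t^+$ and $d_t^-$ be the numbers of neighbors that a vertex of $K_t$ has in $K_{t+1}$ and in $K_{t-1}$. We have $d_0^+=|K_1|\geq2$ and $d_\ell^-=|K_{\ell-1}|\geq2$. Choose $i<j$ with $d_i^+\geq2$ and $d_j^-\geq2$ such that $j-i$ is as small as possible. Then $d_t^+=d_t^-=1$ for $i<t<j$. So the edges of $L$ among the layers $K_i,\dots,K_j$ form internally disjoint paths from $K_i$ to $K_j$, and each vertex of $K_i\cup K_j$ is an end of at least two of them.

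\begin{lemma}\label{lem:parallel}
Two of these paths have the same ends. In particular, $j\geq i+2$.
\end{lemma}
\begin{proof}
Otherwise the paths form a subdivision of a simple bipartite graph of minimum degree at least two. It contains a cycle that passes through distinct vertices $p,q,p',q'$ in this order, with $p,p'\in K_i$ and $q,q'\in K_j$. In particular $0<i$ and $j<\ell$. The layers below $K_i$ form a connected set adjacent to $p$ and $p'$. The layers above $K_j$ form a connected set adjacent to $q$ and $q'$. The edge $uu'$ joins these two sets. This gives a $K_{3,3}$-minor in the planar graph $L+uu'$, a contradiction.
\end{proof}

We call the interior of each of these paths a \emph{branch}. The vertex of the branch in $K_{i+1}$ is its \emph{head}, and the two ends of the path are its \emph{poles}. A \emph{bundle} consists of all branches with a given pair of poles. By (T2), lying in the same branch, lying in the same bundle, and being a pole of the branch of a vertex are invariant relations. All heads have the same type, so all bundles have the same number $b$ of branches. By Lemma~\ref{lem:parallel}, we have $b\geq2$.

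The drawing in $D$ orders the branches of a bundle linearly. Two consecutive branches and the poles bound a closed disc, which we call a \emph{sector}. The union of the $b-1$ sectors is a closed disc $\Delta$, bounded by the two outermost branches and the poles.

\begin{lemma}\label{lem:disc}
Apart from the vertices of the bundle and its poles, $\Delta$ contains no vertex whose class meets $C$.
\end{lemma}
\begin{proof}
Let $p\in K_i$ and $q\in K_j$ be the poles. Let $M$ be the set of all other vertices outside the bundle whose classes meet $C$. By (P1) there is a fixed vertex $w$ on $C$ outside our arc. We first show that every vertex of $M$ is connected to $w$ within $M$.

A vertex of $M\setminus S$ has a path to $w$ that follows the classes of $C$ and avoids $S$. If $u$ or $u'$ belongs to $M$, then it has a neighbor in $M\setminus S$. A vertex other than $p$ in a layer up to $K_i$ has a path down to $u$ within $M$. Likewise, a vertex other than $q$ in a layer from $K_j$ on has a path up to $u'$ within $M$. Finally, a branch outside the bundle has a pole different from $p$ and $q$.

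Thus $M$ is connected and avoids the boundary of $\Delta$. If it met $\Delta$, it would lie inside $\Delta$, together with all edges incident with it. Every remaining edge of $C$ belongs to a path of the bundle. Then $C$ would lie in $\Delta$ and be contractible, a contradiction.
\end{proof}

\subsection*{Flaps}

Call a component of $G-S$ \emph{inner} if it lies in a sector of some bundle and has a neighbor in a branch. By Lemma~\ref{lem:disc}, all its neighbors are poles of this bundle or lie in the two branches that bound the sector. Being inner depends on the embedding, so we pass to an invariant notion.

A \emph{flap} is a component of $G-S$ that contains a vertex of the same type as a vertex of an inner component. By (T2), all its vertices then have such types, so the union of the flaps is a union of classes. Also by (T2), a flap has neighbors in exactly one or two branches, these branches belong to a single bundle, and all other neighbors of the flap are poles of that bundle. The union of these one or two branches is the \emph{frame} of the flap.

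For a flap $Z$ with frame $T$, let $F(Z)$ be the graph on $Z\cup T$ whose edges are the edges within $Z$, the edges between $Z$ and $T$, and the edges along the branches. Each vertex is colored by its type.

Layers, branches, bundles, flaps, and frames are defined by types. They therefore exist in every graph $H\equiv G$ and have the same combinatorial properties there, although we do not know that $H$ embeds in $\Sigma$.

For the head $a$ of a branch in the frame of $Z$, put
\[
\theta(Z,a)=\{\tp(z,a):z\in Z\}.
\]
By (T1), two such sets are equal as soon as they intersect. The next lemma shows that $\theta(Z,a)$ determines both the flap and the way it is attached.

\begin{lemma}\label{lem:flap}
Let $H\equiv G$, let $Z_1$ be a flap of $G$, and let $Z_2$ be a flap of $H$. If $\theta(Z_1,a_1)=\theta(Z_2,a_2)$, then there is an isomorphism $F(Z_1)\to F(Z_2)$ that maps $a_1$ to $a_2$.
\end{lemma}
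\begin{proof}
By the definition of flaps and (T1), there is an inner flap $Z_0$ with $\theta(Z_0,a_0)=\theta(Z_1,a_1)$ for some $a_0$. We can compare both given flaps with $Z_0$, so we may assume that $Z_1$ is inner.

The two frames have the same number of branches. Identify them layer by layer to a single frame $T$ in such a way that $a_1$ and $a_2$ become the same vertex $a$. Let $\Gamma$ be the group that permutes the branches of $T$ and preserves the layers. It has order one or two. The other head, if there is one, is determined by $a$ and any vertex of the flap. Hence (T1) gives
\begin{equation}\label{eq:theta}
\theta(Z_1,\varepsilon a)=\theta(Z_2,\varepsilon a)\qquad\text{for all }\varepsilon\in\Gamma.
\end{equation}

Let $A$ be obtained by gluing two copies of $F(Z_1)$ along $T$. Let $B$ be obtained by gluing $F(Z_1)$ and $F(Z_2)$ along $T$. In both graphs we call the first flap \emph{side~1} and the second flap \emph{side~2}, and we record the side in the colors. The graph $F(Z_1)$ is drawn in a sector with $T$ on its boundary. Gluing two copies of this sector along the boundary shows that $A$ is planar.

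We claim that $A\equiv B$. In the following strategy for Duplicator, types are always taken in $G$ and $H$. Let $\varepsilon\in\Gamma$, and suppose that the pebbles on one side are placed on $\bar u$ in $A$ and on $\bar v$ in $B$. If there are between $1$ and $k-1$ of them, call the side \emph{$\varepsilon$-consistent} if
\[
\tp(\bar u,a)=\tp(\bar v,\varepsilon a).
\]
Call a side without pebbles $\varepsilon$-consistent if one pair can be placed on it so that it becomes $\varepsilon$-consistent. By~\eqref{eq:theta}, the latter condition is the same for both sides, namely $\theta(Z_1,a)=\theta(Z_1,\varepsilon a)$.

Duplicator keeps corresponding pebbles on the same side or both on $T$. She maintains that one of the following holds.
\begin{enumerate}
\item[(i)] For some $\varepsilon\in\Gamma$, the pebbles on $T$ are matched by $\varepsilon$ and both sides are $\varepsilon$-consistent.
\item[(ii)] All $k$ pairs lie on one side, and $\tp(\bar u)=\tp(\bar v)$.
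\end{enumerate}
Either condition makes the position a partial isomorphism. In (i), this uses that $\tp(z,a)$ determines to which vertices of the frame $z$ is adjacent. The empty position satisfies (i) with $\varepsilon=\mathrm{id}$.

After Spoiler picks up a pair, (i) holds. This is clear if (i) held before. If (ii) held, then the remaining $k-1$ pairs form tuples $\bar u,\bar v$ of equal type. By (T1) there is a vertex $a'$ with $\tp(\bar u,a)=\tp(\bar v,a')$. It is a head in the frame, so $a'=\varepsilon a$ for some $\varepsilon$. The other side carries no pebbles and is $\varepsilon$-consistent as well, by the observation above.

Duplicator now uses $\varepsilon$ on $T$ and chooses her bijection on each side by (T1). If the side carries between $1$ and $k-2$ pairs, she applies (T1) to $(\bar u,a)$ and $(\bar v,\varepsilon a)$. If it carries none, she does the same with an imaginary pair that witnesses consistency, which is possible as $k\geq3$. If it carries $k-1$ pairs, she applies (T1) to $\bar u$ and $\bar v$. In each case the bijection maps the flap onto the flap. If Spoiler then places all $k$ pairs on one side, (ii) holds. Otherwise (i) holds. This proves the claim.

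Since $A$ is planar, $\LC^k$ identifies it, and there is an isomorphism $\psi\colon A\to B$. Its restriction to side~1 and $T$ is an automorphism $\alpha$ of $F(Z_1)$. Its restriction to side~2 and $T$ is an isomorphism $\beta\colon F(Z_1)\to F(Z_2)$. The maps $\alpha$ and $\beta$ agree on $T$, so $\beta\circ\alpha^{-1}$ is an isomorphism that fixes $a$.
\end{proof}

\subsection*{The shortcut}

Call two heads of one bundle \emph{linked} if their branches are joined by an edge or together form the frame of a flap. This is an invariant relation.

If $b\geq3$, the bundles are separated from the rest of the graph by their poles. To see this, consider a branch that is not outermost in its bundle. By Lemma~\ref{lem:disc}, every neighbor of one of its vertices lies in an inner flap, lies in the same bundle, or is a pole of the bundle. Moreover, its head can be linked only to the heads of the two neighboring branches. This branch contains a vertex of each of the classes $K_{i+1},\dots,K_{j-1}$. By invariance we obtain the following, in $G$ and in every $H\equiv G$.
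\begin{itemize}
\item[($*$)] If $b\geq3$, then every neighbor of a branch vertex lies in a flap, lies in the same bundle, or is a pole of that bundle. Every head is linked to the same number of heads, and this number is at most two.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:shortcut}]
Construct $G'$ from $G$ as follows.
\begin{enumerate}
\item Color every vertex by its type in $G$, and delete all flaps.
\item If $b=2$, delete all edges that join the two branches of a bundle. If $b\geq3$, delete all branches.
\item For every bundle, add an edge between its poles. We call it a \emph{chord}.
\end{enumerate}
By (P2) and Lemma~\ref{lem:parallel}, $G$ has no edge between $K_i$ and $K_j$. So the chords are exactly the edges of $G'$ between these two classes. The vertex set and the edge relation of $G'$ are invariant, and so $G'$ is defined by $\LC^k$-formulas. In view of its colors, the classes of $G'$ are exactly the classes of $G$ that were not deleted.

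\emph{The embedding.} If $b\geq3$, we draw each chord along a deleted branch of its bundle. If $b=2$, no remaining edge enters the sector of a bundle from a vertex of one of its branches. Indeed, by Lemma~\ref{lem:disc} such an edge would lead to an inner flap or to the other branch. We can therefore draw the chord inside the sector, close to one branch. In both cases $G'$ is embedded in $\Sigma$, and each chord is homotopic to the paths of its bundle.

\emph{The new cycle.} By Lemma~\ref{lem:disc}, no class that meets $C$ contains a vertex of a flap. Replace the subpath $v_i,\dots,v_j$ of $C$ by the chord $v_iv_j$. The result is a shorter non-contractible cycle $C'$ of $G'$ with the same fixed vertices, so (P1) holds.

The layer graph of the shortened arc arises from $L$ by replacing the bundles by chords. Its edges join consecutive layers. Each of its cycles is homotopic to a closed walk in $L$ and hence contractible. The layer graphs of the other arcs do not change. In particular they receive no chord, because $C$ has at least three fixed vertices and so two arcs share at most one layer. Thus $C'$ is pinned.

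\emph{Extending isomorphisms.} Let $H\equiv G$, and let $\varphi\colon G'\to H'$ be an isomorphism. It maps chords to chords, and so it matches the bundles of $G$ with the bundles of $H$. Consider two matched bundles. We first find a bijection $\sigma$ between their heads that preserves being linked and not being linked, and that preserves the type of every linked pair.

If $b=2$, then $\varphi$ maps the two branches of the first bundle to those of the second, and we let $\sigma$ be its restriction to the heads. The type of a head determines the type of the pair that it forms with the only other head of its bundle, so $\sigma$ is as required.

If $b\geq3$, consider the graphs formed by the linked pairs in the two bundles. All heads have the same type, so all components of these two graphs have the same size. By ($*$) they are all single vertices, all edges, or all cycles. Match the components arbitrarily. For single vertices nothing remains to be done. Otherwise, start in two matched components with linked pairs of the same type, which exist by (T1). On a cycle $a_1,a_2,a_3,\dots$, the type of $(a_t,a_{t+1})$ determines the type of $(a_{t+1},a_{t+2})$, because $a_{t+2}$ is the only head other than $a_t$ that is linked to $a_{t+1}$. Walking around both cycles in step defines $\sigma$.

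Extend $\sigma$ along the branches, layer by layer. For $b=2$ this agrees with $\varphi$. The extension preserves the edges between branches of the bundle, since the type of a pair of heads determines in which layers their branches are adjacent.

It remains to map the flaps. Let $a$ and $a'$ be equal or linked heads, and consider the flaps whose frame is the union of their branches. By (T2), $\tp(a,a')$ determines how many vertices $z$ of these flaps have any given value of $\tp(z,a)$. The set $\theta(Z,a)$ determines the size of $Z$, and distinct such sets are disjoint. So $\tp(a,a')$ determines how many of these flaps have any given value of $\theta(Z,a)$. We can therefore match them with the flaps on the branches of $\sigma(a)$ and $\sigma(a')$ so that these values agree. By Lemma~\ref{lem:flap}, matched flaps admit isomorphisms that agree on the frame with the map already defined.

The type of a vertex in a branch or flap determines to which of the two poles it is adjacent. So the extension also preserves the edges at the poles. We have now covered all deleted edges, by construction if $b=2$ and by ($*$) if $b\geq3$. Doing this for every bundle extends $\varphi$ to an isomorphism $G\to H$.
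\end{proof}

\section{Identification of Graphs of Bounded Genus}\label{sec:main}

Repeating the shortcut allows us to cut the surface at the price of four individualized vertices.

\begin{lemma}\label{lem:cut}
Let $G$ be a connected non-planar graph embedded in a surface $\Sigma$. There is a set $X$ of at most four vertices such that $G_X$ reduces to a graph $G^*$ that is embedded in $\Sigma$ and avoids a non-contractible simple closed curve.
\end{lemma}
\begin{proof}
By (S1), $G$ has a non-contractible cycle. Choose $X$ by Lemma~\ref{lem:pin}, and apply Lemma~\ref{lem:shortcut} as long as possible. The pinned cycle becomes shorter in every step, so eventually all its vertices are fixed. Delete them by Lemma~\ref{lem:basic}(3). The reductions compose by Lemma~\ref{lem:red}(2).
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq3$ be such that $\LC^k$ identifies all planar graphs, and let $G$ be a colored graph that embeds in a surface $\Sigma$ of Euler genus $g$.
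\begin{enumerate}
\item The logic $\LC^{(k,4g)}$ identifies $G$. If $\Sigma$ is orientable, then $\LC^{(k,2g)}$ identifies $G$.
\item There is a set $X$ of at most $8g$ vertices such that $\LC^k$ identifies $G_X$.
\end{enumerate}
By Theorem~\ref{thm:planar}, both assertions hold for $k=3$.
\end{theorem}
\begin{proof}
We prove the first assertion by induction on $g$. By Lemma~\ref{lem:basic}(2) we may assume that $G$ is connected, and by the hypothesis that it is not planar. Take $X$ and $G^*$ from Lemma~\ref{lem:cut}. By (S2) and induction, $\LC^{(k,4g-4)}$ identifies every component of $G^*$. It then identifies $G^*$ by Lemma~\ref{lem:basic}(2), and $G_X$ by Lemma~\ref{lem:red}(1). By Lemma~\ref{lem:basic}(1), $\LC^{(k,4g)}$ identifies $G$. On an orientable surface each cut lowers the Euler genus by at least two, which gives the bound $2g$.

For the second assertion, we show by induction that $8g-4$ vertices suffice for a connected graph of Euler genus exactly $g\geq1$. The general case then follows from (S3) and Lemma~\ref{lem:basic}(2), since planar components need no vertices.

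Embed $G$ in a surface of Euler genus $g$, and take $X$ and $G^*$ from Lemma~\ref{lem:cut}. Let $g_1,\dots,g_r$ be the Euler genera of the non-planar components of $G^*$. Each is at most $g-1$ by (S2), and their sum is at most $g$ by (S3). Let $Y$ be the union of the sets that the induction hypothesis provides for these components. By Lemma~\ref{lem:basic}(2), $\LC^k$ identifies $G^*_Y$. By Lemma~\ref{lem:red}(3) and~(1), it identifies $G_{X\cup Y}$. Finally,
\[
|X\cup Y|\;\leq\;4+\sum_{t=1}^{r}(8g_t-4)\;\leq\;8g-4 .
\]
The last inequality follows from $g\geq1$ if $r=0$, from $g_1\leq g-1$ if $r=1$, and from $g_1+\dots+g_r\leq g$ if $r\geq2$.
\end{proof}

Counting all variables together, we obtain Weisfeiler-Leman dimension at most $4g+2$, and at most $2g+2$ on orientable surfaces. Each bound is one less than in~\cite{GK}, a gain that is due to~\cite{GMRV}.

The second assertion extends beyond surfaces. Robertson and Seymour~\cite{RS} proved that there is a function $f_0$ with the following property. Every graph $G$ without $t$ pairwise vertex-disjoint non-planar subgraphs has a set $A$ of at most $f_0(t)$ vertices such that $G-A$ has Euler genus at most $f_0(t)$.

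\begin{corollary}\label{cor:kuratowski}
For every $t$ there is a number $f(t)$ such that every graph $G$ contains $t$ pairwise vertex-disjoint non-planar subgraphs or has a set $X$ of at most $f(t)$ vertices for which $\LC^3$ identifies $G_X$.
\end{corollary}
\begin{proof}
Suppose that there are no such subgraphs, and choose $A$ as above. By Lemma~\ref{lem:basic}(3), $G_A$ reduces to a colored version of $G-A$. Theorem~\ref{thm:main} and Lemma~\ref{lem:red} give the claim with $f(t)=9f_0(t)$.
\end{proof}

We close with the limits of Theorem~\ref{thm:main}. All three follow from known constructions.

\begin{proposition}\label{prop:lower}
The following statements hold.
\begin{enumerate}
\item There is a constant $c>0$ such that, for all sufficiently large $g$, some graph of Euler genus at most $g$ is not identified by $\LC^{(k_1,k_2)}$ whenever $k_1+k_2\leq cg$.
\item For every $m$ there is a connected planar graph $G$ such that $\LC^2$ identifies none of the graphs $G_X$ with $|X|\leq m$.
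\item No logic $\LC^{(1,m)}$ identifies all planar graphs.
\end{enumerate}
\end{proposition}
\begin{proof}
Cai, F\"urer, and Immerman~\cite{CFI} construct, for every $N$, a graph with $O(N)$ edges that is not identified by $\LC^N$. The Euler genus of a graph is at most its number of edges, and the first statement follows.

For the second, take $m+2$ disjoint triangles and one vertex adjacent to all others. The set $X$ misses two of the triangles. Replacing them by a $6$-cycle gives a non-isomorphic graph that color refinement does not distinguish from $G_X$.

For the third, graphs distinguished by $\LC^{(1,m)}$ are distinguished by a sentence of quantifier-rank at most $2m+1$~\cite[Section~4]{RSS}. For large $n$, no such sentence distinguishes a cycle of length $2n$ from two cycles of length $n$, by the locality of counting logic~\cite{Libkin}.
\end{proof}

\section{Outlook}

For graphs on surfaces, all but three of the variables needed for identification serve only to name vertices. Several questions remain.

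The most immediate one is whether $\LC^{(2,O(g))}$ already identifies all graphs of Euler genus $g$. Our proof uses a third requantifiable variable both for planar graphs and for the repeated shortcuts. The example in Proposition~\ref{prop:lower}(2) is no obstacle, since non-requantifiable variables can be used independently in different subformulas.

Corollary~\ref{cor:kuratowski} suggests a more general statement. Suppose that a graph has no $t$ disjoint $K_h$-minors. Can one individualize a set of vertices, of size bounded in terms of $t$ and $h$, so that the number of variables needed afterwards depends on $h$ alone? This would describe, for every minor-closed class, how far a bounded number of individualizations can lower the Weisfeiler-Leman dimension. It would require a version of the shortcut that can pass through vortices.

Finally, the factors $4$ and $8$ in Theorem~\ref{thm:main} are unlikely to be optimal. In Lemma~\ref{lem:pin}, for instance, the fourth vertex is needed only if a shortest non-contractible cycle has length exactly four.

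\end{document}
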